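\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stability of Sturmian quasicrystals]{Stability of Sturmian quasicrystals\\ at zero and positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convincing microscopic model of a quasicrystal should keep its aperiodic order when the interaction is changed slightly. Sturmian sequences, the basic one dimensional cut and project sets, are the ground states of a lattice gas in which particles at certain forbidden distances $r$ repel with energy $r^{-\alpha}$. G\l odkowski and Mi\k{e}kisz showed that, for badly approximable slopes, these ground states are unstable when $\alpha>3$. They conjectured that they are stable when $\alpha$ is small.\vspace*{.05in}

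We prove the conjecture and find the exact threshold. For every irrational slope, the Sturmian ground state is stable under finite range perturbations if and only if $\alpha\le 2$. We also show that, in the linearly repetitive case and for $\alpha\le 8/5$, the order survives at low positive temperature. Every equilibrium state is then close to the Sturmian one, with exactly the same irrational wave number, and no extremal Gibbs state is periodic. The proofs combine the window description of patterns and Diophantine transference with an estimate for the topological degree and a variational comparison between scales.
\end{abstract}

\maketitle

\section{Introduction}

Fix an irrational number $\theta\in(0,1/2)$. The {\bf Sturmian sequences} of density $\theta$ are the elements of the closure $\X_\theta\subseteq\{0,1\}^\Z$ of the set of sequences
\[X^\omega_x=\lfloor\omega+x\theta\rfloor-\lfloor\omega+(x-1)\theta\rfloor,\qquad \omega\in\T=\R/\Z.\]
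Thus $X^\omega_x=1$ exactly when $\omega+x\theta$ lies in the window $[0,\theta)$ modulo $1$. The set $\X_\theta$ carries a unique shift invariant probability measure $\mu_\theta$. We read a $1$ as a particle and a $0$ as an empty site, and we ask whether this arrangement of particles can be produced by an interaction which does not have to be tuned exactly.

In one dimension such an interaction must have infinite range, since otherwise there is a periodic ground state \cite{RS}. Convex repulsive potentials have Sturmian ground states \cite{BB}, but an arbitrarily small change in the chemical potential can destroy them. Van Enter, Koivusalo, and Mi\k{e}kisz \cite{EKM} proposed a different model, which penalizes long runs of empty sites, and pairs of particles at distances which never occur in $\X_\theta$. We write $H$ for this Hamiltonian when the penalty at distance $r$ is $r^{-\alpha}$, with $\alpha>1$. It is defined in \eqref{eqn.Ham} below.

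For finite range models in higher dimensions, Mi\k{e}kisz \cite{Miek} related stability to bounds on the fluctuations of pattern counts. G\l odkowski and Mi\k{e}kisz \cite{GM} took up the one dimensional question. They proved that the Thue--Morse ground state is unstable for every rate of power law decay, and that the ground state of $H$ is unstable if $\theta$ is badly approximable and $\alpha>3$. In \cite[Section 6]{GM} they describe as fundamental the problem of finding a one dimensional lattice gas with a unique, non-periodic ground state which is stable under finite range perturbations. They conjecture that $H$ is such a model when $\theta$ is badly approximable and $\alpha$ is small. Our first theorem solves the problem and proves the conjecture, with the sharp exponent and with no Diophantine hypothesis.

\begin{theorem}\label{thm.Zero}
For every irrational $\theta\in(0,1/2)$, the ground state $\mu_\theta$ of $H$ is stable if and only if $\alpha\le2$. More precisely:
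\begin{itemize}
\item[(S1)] If $1<\alpha\le 2$ then for every $R$ there is an $\eps>0$ such that $\mu_\theta$ is the unique ground state of $H_f$, for every perturbation $f$ of range $R$ with $\sup|f|\le\eps$.\vspace*{.05in}
\item[(S2)] If $\alpha>2$ and $f(\sigma)=-\eps\sigma_1$, with any $\eps>0$, then $\mu_\theta$ is not a ground state of $H_f$.
\end{itemize}
\end{theorem}

Stability against thermal motion is a more delicate matter. Non-periodic order at positive temperature was obtained in one dimension, for other long range interactions, by van Enter and Mi\k{e}kisz \cite{EM} and by van Enter and Zegarli\'nski \cite{EZ}. Mi\k{e}kisz and Taati \cite{MT} recently gave a finite range example in four dimensions. We know of no such result for the Sturmian model. The difficulty is that the phase $\omega$ varies continuously, so that it could drift by a small amount on each of infinitely many scales. We rule this out when $\X_\theta$ is linearly repetitive, which by \cite{MH} means that $\theta$ is badly approximable.

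\begin{theorem}\label{thm.Pos}
Suppose that $\theta$ is badly approximable and that $1<\alpha\le 8/5$. For every $R$ and every $\eps>0$ there are $\beta_0,\eps_0>0$ with the following property. Let $f$ be a perturbation of range $R$ with $\sup|f|\le\eps_0$, and let $\nu$ be any equilibrium state of $H_f$ at inverse temperature $\beta\ge\beta_0$. Then $\nu$-almost every $\sigma$ has a phase $\omega(\sigma)$, and
\[\nu\big\{\sigma:\sigma_0\ne X^{\omega(\sigma)}_0\big\}\le\eps.\]
\end{theorem}

In other words, a typical configuration agrees with a single Sturmian sequence along the whole line, apart from a set of sites of small density. The wave number $\theta$ does not move with the temperature or with the perturbation.

\begin{corollary}\label{cor.Gibbs}
Under the hypotheses of Theorem \ref{thm.Pos}, $H_f$ has uncountably many extremal Gibbs states at inverse temperature $\beta$, and none of its extremal Gibbs states is periodic.
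\end{corollary}

For $\alpha>2$ the Gibbs state is unique \cite[Section 8.3]{Geor}, so both conclusions fail. We do not settle the positive temperature question for $8/5<\alpha\le2$.

One of our tools comes from the method by which Haynes, Koivusalo, and Walton \cite{HKW} characterized linear repetitivity, extending work of Morse and Hedlund \cite{MH}. They replace patterns by regions of the window, use bad approximability to keep orbit points apart, and use transference to show that orbits are dense on the same scale. We apply these two estimates, in one dimension, in the proof of Theorem \ref{thm.Pos}. At zero temperature, the region of the window attached to a local pattern defines a map to the circle, whose degree is the excess number of particles. We bound the degree by the energy using an inequality of Bourgain, Brezis, Mironescu, and Nguyen \cite{BBM,BBN}. At positive temperature, transference lets us join blocks of a typical configuration in phase, with little wasted space. This gives a trial state at every scale, and the resulting inequalities can be summed. The trial states borrow from the coarse graining of Lebowitz and Penrose \cite{LP}, and from the repetition of blocks in chessboard estimates \cite{FILS}, although we use no reflection positivity.

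We now give the definitions. Let $T$ be the shift, $(T\sigma)_x=\sigma_{x+1}$, and let $\|t\|$ be the distance from $t$ to $\Z$. Put $F(t)=1$ if $\|t\|\ge\theta$, and $F(t)=0$ otherwise. An integer $r\ge1$ is a {\bf forbidden distance} if $F(r\theta)=1$. The formal Hamiltonian is
\begin{equation}\label{eqn.Ham}
H(\sigma)=\sum_{x<y}\frac{F((y-x)\theta)}{(y-x)^\alpha}\,\sigma_x\sigma_y+\sum_xW(T^x\sigma).
\end{equation}
Let $m=\lceil1/\theta\rceil$. If $\theta<4/9$ then $W$ is the indicator function of the event $\sigma_1=\cdots=\sigma_m=0$. This is the model of \cite{EKM,GM}, whose rotation number is $1-\theta$. If $\theta>4/9$ then that model has additional ground states, a point which appears to have been overlooked (see Section \ref{sec.Extra}). In this case we fix an integer $m'$ with $\lfloor m'\theta\rfloor/m'>3\theta-1$, and we add to $W$ the indicator function of the event $\sigma_1+\cdots+\sigma_{m'}<\lfloor m'\theta\rfloor$.

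A {\bf perturbation of range $R$} is a real function $f$ of $\sigma_1,\ldots,\sigma_R$, and we set $H_f=H+\sum_xf\circ T^x$. For a $T$-invariant probability measure $\nu$ we write
\[v(r)=F(r\theta)\,\nu(\sigma_0\sigma_r)\quad\text{and}\quad e(\nu)=\sum_{r\ge1}\frac{v(r)}{r^\alpha}+\nu(W).\]
Thus $e(\nu)$ is the energy per site for $H$. A {\bf ground state} of $H_f$ is an invariant measure which minimizes $e(\nu)+\nu(f)$. An {\bf equilibrium state} is one which maximizes $h(\nu)-\beta(e(\nu)+\nu(f))$, where $h$ is the entropy per site.

Finally, suppose that the limit
\[c(\sigma)=\lim_{N\to\infty}\frac1N\sum_{x=0}^{N-1}\sigma_x\exp(2\pi ix\theta)\]
exists and is not $0$. Since $c(X^\omega)=\exp(-2\pi i\omega)c(X^0)\neq0$, there is a unique $\omega\in\T$ for which $c(\sigma)/c(X^\omega)$ is a positive real number. We call it the {\bf phase} $\omega(\sigma)$. It is unaffected by changing finitely many coordinates, and $\omega(T\sigma)=\omega(\sigma)+\theta$.

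\section{Definitions and preliminary results}

\subsection{Notation}
We write $\{t\}$ for the fractional part of $t$, $|S|$ for the Lebesgue measure of $S\subseteq\T$, and $\nu(g)$ for $\int g\,d\nu$. A finite word is Sturmian if it occurs in $\X_\theta$. The constants implied by $\ll$ and $O(\cdot)$ may depend on $\theta,\alpha,W,$ and $R$, but never on $\nu$, $\beta$, or $f$.

\subsection{Results from Diophantine approximation}
Recall that $\theta$ is badly approximable if $\inf_{n\ge1}n\|n\theta\|>0$. The next lemma is the one dimensional case of the pair of estimates on which \cite[Section 3]{HKW} is based.

\begin{lemma}\label{lem.Dioph}
If $\theta$ is badly approximable then there is a $C_0\in\N$ such that, for every $M\in\N$ and every arc $J\subseteq\T$ of length $1/M$,
\begin{itemize}
\item[(D1)] among any $M$ consecutive integers $x$, at most $C_0$ satisfy $x\theta\in J$, and
\item[(D2)] among any $C_0M$ consecutive integers $x$, at least one satisfies $x\theta\in J$.
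\end{itemize}
\end{lemma}
\begin{proof}
In (D1) the points $x\theta$ are at distance $\gg1/M$ from one another. Statement (D2) follows from the transference theorem \cite[Chapter V, Theorem VIII]{Cass}. This gives a constant $C$ such that, for all $\gamma\in\R$ and $N\ge1$, there is an integer $|n|\le N$ with $\|n\theta-\gamma\|\le C/N$.
\end{proof}

\subsection{Patterns and forbidden distances}
In this subsection $\theta$ is any irrational number in $(0,1/2)$.

\begin{lemma}\label{lem.Intervals}
The points $\{-j\theta\}$, $1\le j\le n$, cut $[0,1)$ into half open intervals, and $X^t_1\cdots X^t_n=X^{t'}_1\cdots X^{t'}_n$ if and only if $t$ and $t'$ lie in the same interval. Every function of $\sigma_1,\ldots,\sigma_n$ agrees on $\X_\theta$ with a function of the form $c_0+\sum_{j=1}^nc_j\sigma_j$.
\end{lemma}
\begin{proof}
For $t\in[0,1)$ we have $X^t_1+\cdots+X^t_j=\lfloor t+j\theta\rfloor$, which is a constant plus the indicator function of $[\{-j\theta\},1)$. This proves the first claim. These indicator functions and the constants span the functions which are constant on each interval, which proves the second.
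\end{proof}

\begin{lemma}\label{lem.Diam}
Suppose that $S\subseteq\T$ is closed and that $\|s-s'\|\le\theta$ for all $s,s'\in S$. Then either $S$ is contained in a closed arc of length $\theta$, or $|S|\le3\theta-1$.
\end{lemma}
\begin{proof}
Identify $\T$ with a circle in the plane. If the center is not in the convex hull of $S$ then $S$ lies in an open half circle, and the first alternative holds. Otherwise, since $S$ contains no antipodal pair, the center is interior to a triangle with vertices $s_1,s_2,s_3\in S$. The points $s_i+1/2$ then lie in three different components of $\T\setminus S$.

Put $b=1/2-\theta$ and let $U$ be the open $b$-neighborhood of $S$. By hypothesis $U$ is disjoint from $S+1/2$. Each of the three components therefore has length at least $2b$, so $|U|\ge|S|+6b$. Hence $2|S|+6b\le1$, which is the second alternative.
\end{proof}

The next lemma is a corrected form of \cite[Theorem 4.1]{EKM}.

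\begin{lemma}\label{lem.ZeroEnergy}
All terms in \eqref{eqn.Ham} vanish at $\sigma$ if and only if $\sigma\in\X_\theta$. Consequently $e(\nu)=0$ only for $\nu=\mu_\theta$, and for each $n$ we have
\begin{equation}\label{eqn.BadWords}
\nu\{\sigma:\sigma_1\cdots\sigma_n\text{ is not Sturmian}\}\ll_n e(\nu).
\end{equation}
\end{lemma}
\begin{proof}
Two points of $[0,\theta)$ are less than $\theta$ apart, and any $n$ consecutive sites of a Sturmian sequence contain at least $\lfloor n\theta\rfloor$ particles. So all terms vanish on $\X_\theta$.

Conversely, suppose that they vanish at $\sigma$, and let $S$ be the closure in $\T$ of $S_0=\{x\theta:\sigma_x=1\}$. The particles have lower density greater than $3\theta-1$. For $\theta<4/9$ this is because $1/m>3\theta-1$, and for $\theta>4/9$ it follows from the choice of $m'$. By equidistribution $|S|>3\theta-1$, so by Lemma \ref{lem.Diam} the set $S$ lies in a closed arc of length $\theta$. As $F(\theta)=1$, the two endpoints do not both belong to $S_0$. Therefore $\sigma$ is obtained from a Sturmian sequence by deleting a set of particles. Particles of a Sturmian sequence are at least $m-1$ apart, so any deletion would leave $2m-3\ge m$ consecutive empty sites. Hence $\sigma\in\X_\theta$.

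The set in \eqref{eqn.BadWords} is compact, and it is covered by the open sets on which single terms of $H$ are positive. Finitely many of these suffice, and each of them has measure $\ll_n e(\nu)$.
\end{proof}

\subsection{An estimate for the degree}
We will use the following theorem. Its first version, with a smaller threshold in place of $1$, appeared in \cite{BBM}.

\begin{theorem}[\cite{BBN}]\label{thm.BBN}
There is an absolute constant $C$ such that every continuous map $g$ from the unit circle $S^1\subseteq\mathbb{C}$ to itself satisfies
\[|\deg g|\le C\iint_{|g(z)-g(z')|>1}\frac{|dz|\,|dz'|}{|z-z'|^2}.\]
\end{theorem}

\subsection{Equilibrium states and profiles}\label{sec.Equil}
We recall some standard facts about absolutely summable interactions \cite[Chapters 7, 14, 15]{Geor}. Let $H_{f,N}$ be the sum of those terms of $H_f$ which involve only sites in $[0,N)$, and let $Z_N$ be the sum of $\exp(-\beta H_{f,N})$ over $\{0,1\}^N$. Any probability measure $P$ on $\{0,1\}^N$ satisfies
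\begin{equation}\label{eqn.Var}
\mathrm{Ent}(P)-\beta P(H_{f,N})\le\log Z_N,
\end{equation}
where Ent is Shannon entropy. The limit $p=\lim N^{-1}\log Z_N$ exists, and it equals $h(\nu)-\beta(e(\nu)+\nu(f))$ for every equilibrium state $\nu$. Equilibrium states exist, they are precisely the invariant Gibbs states, and their ergodic components are again equilibrium states. Every Gibbs state is a mixture of extremal ones, and these are trivial on the tail $\sigma$-algebra.

We say that $\sigma$ has {\bf profile} $\rho_\sigma:\T\to[0,1]$ if the measures $N^{-1}\sum_{0\le x<N}\sigma_x\delta_{x\theta}$ converge weakly to $\rho_\sigma(t)\,dt$. The profile of $X^\omega$ is the indicator function $\chi_\omega$ of the arc $[-\omega,\theta-\omega)$. Define
\[I(\rho)=\iint F(t-t')\rho(t)\rho(t')\,dt\,dt',\]
and extend $v$ to $(0,\infty)$ by setting $V(s)=v(\lceil s\rceil)$.

\begin{lemma}\label{lem.Profile}
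Let $\nu$ be ergodic. Then almost every $\sigma$ has a profile, with $\int\rho_\sigma=\nu(\sigma_0)$, and $I(\rho_\sigma)$ is almost surely equal to a constant $\bar v$. For every $\psi\in L^1(0,\infty)$,
\begin{equation}\label{eqn.WeakLim}
\lim_{L\to\infty}\int_0^\infty\psi(t)V(Lt)\,dt=\bar v\int_0^\infty\psi(t)\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Apply the ergodic theorem to the product of $T$ with the rotation by $\theta$. It shows that, almost surely, every Fourier coefficient of the measures above converges. By equidistribution the limit measure is at most Lebesgue measure, so it has a density with values in $[0,1]$. Since $\rho_{T\sigma}$ is a translate of $\rho_\sigma$, the function $I(\rho_\sigma)$ is invariant, and hence constant.

The discontinuities of $F(t-t')$ form a null set, so
\[\frac1{N^2}\sum_{0\le x,y<N}F((y-x)\theta)\sigma_x\sigma_y\longrightarrow\bar v\]
almost surely. Taking expectations gives $\frac2N\sum_{r<N}(1-r/N)v(r)\to\bar v$. This proves \eqref{eqn.WeakLim} for the functions $\psi(t)=\max(0,1-t/s)$ with $s>0$. They span a dense subspace of $L^1(0,\infty)$, and $0\le V\le1$, so the general case follows.
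\end{proof}

\section{Proof of Theorem \ref{thm.Zero}}\label{sec.Zero}

Suppose first that $\alpha\le2$. The main step is to show that every invariant measure satisfies
\begin{equation}\label{eqn.Density}
|\nu(\sigma_0)-\theta|\ll e(\nu).
\end{equation}
Both sides are weakly continuous in $\nu$, and measures on periodic orbits are dense among the invariant measures of the full shift. We may therefore assume that $\nu$ is carried by the orbit of a periodic sequence $\sigma$.

Let $\eta=\min\{1/36,\ \theta,\ (1/2-\theta)/3\}$. Choose $Q$ so that any $Q-1$ consecutive multiples of $\theta$ meet every open arc of length $\eta$. Call a site $x$ good if $\sigma_{x-Q}\cdots\sigma_{x+Q}$ is Sturmian, and bad otherwise. By \eqref{eqn.BadWords}, the bad sites have density $\ll e(\nu)$. For good $x$ choose $t_x\in[0,1)$, depending only on this word, so that
\[\sigma_{x+j}=X^{t_x}_j\quad\text{for }|j|\le Q.\]
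For bad $x$ put $t_x=0$. Choose integers $a_x$ with $a_x-a_{x-1}=\sigma_x$, and define
\[u_x=a_x+t_x-x\theta.\]
We always have $|u_{x+1}-u_x|\le2$. We claim also that:
\begin{itemize}
\item[(i)] If $x$ and $x+1$ are good then $|u_{x+1}-u_x|\le\eta$.
\item[(ii)] If $x$ and $y$ are good and $\|u_x-u_y\|\ge1/12$, then there are particles $z$ and $z'$ at a forbidden distance, with $|z-x|\le Q$ and $|z'-y|\le Q$.
\end{itemize}

For (i), note that $\sigma_{x+1}=\lfloor t_x+\theta\rfloor$, so that $u_{x+1}-u_x=t_{x+1}-\{t_x+\theta\}$. The points $t_{x+1}$ and $\{t_x+\theta\}$ produce the same word in positions $1,\ldots,Q-1$. By Lemma \ref{lem.Intervals} they lie in an interval of length at most $\eta$.

For (ii), exchange $x$ and $y$ if necessary, so that $u_x-u_y$ is congruent modulo $1$ to some $\delta\in[1/12,1/2]$. Put $q=\min\{\theta,1/2-\delta\}$. A site $z$ with $|z-x|\le Q$ is occupied exactly when $\{u_x+z\theta\}<\theta$, and similarly near $y$. By the choice of $Q$, we can find particles $z$ and $z'$ within distance $Q$ of $x$ and $y$ with
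\[\{u_x+z\theta\}\le\eta\quad\text{and}\quad|\{u_y+z'\theta\}-q|\le\eta.\]
Modulo $1$, the number $(z'-z)\theta$ is then within $2\eta$ of $\delta+q=\min\{\delta+\theta,1/2\}$. By the choice of $\eta$ it lies in $[\theta,1-\theta]$, which proves (ii).

Now let $N$ be a large period of $\sigma$ with $\|N\theta\|\le\eta$. For all $x$ we have
\[u_{x+N}-u_x=N(\nu(\sigma_0)-\theta)=D+\Delta,\]
with $D\in\Z$ and $|\Delta|\le\eta$. Extend $u$ to $\R$ by linear interpolation and put $w(s)=u(s)-s\Delta/N$. Then $\exp(2\pi iw)$ is a continuous map of degree $D$ from $\R/N\Z$ to $S^1$. The integral in Theorem \ref{thm.BBN} is unchanged when the domain is rescaled, so
\[|D|\ll\iint_{\mathcal{A}}\frac{ds\,ds'}{|s-s'|^2},\]
where $\mathcal A$ is the set of $(s,s')$ with $0\le s<N$, $|s-s'|\le N/2$, and $\|w(s)-w(s')\|>1/6$.

Since $w$ is $3$-Lipschitz, we have $|s-s'|\ge1/18$ on $\mathcal A$. The part of $\mathcal A$ on which $\lfloor s\rfloor=x$ and $\lfloor s'\rfloor=y$ therefore contributes $\ll(1+|x-y|)^{-2}$. The pairs $(x,y)$ for which one of $x,x+1,y,y+1$ is bad contribute $\ll Ne(\nu)$ in total.

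For any other pair which contributes, (i) gives $\|u_x-u_y\|\ge1/6-3\eta\ge1/12$. We assign to it the particles $z,z'$ from (ii). Each pair of particles is used $O(1)$ times, and
\[(1+|x-y|)^{-2}\ll|z-z'|^{-2}\le|z-z'|^{-\alpha}.\]
By periodicity these pairs also contribute $\ll Ne(\nu)$. Thus $N|\nu(\sigma_0)-\theta|\le\eta+O(Ne(\nu))$. There are arbitrarily large choices of $N$, so \eqref{eqn.Density} follows.

Next let $f$ have range $R$ and $\sup|f|\le\eps$. By Lemma \ref{lem.Intervals} it agrees on Sturmian words with a function $c_0+\sum_{j=1}^Rc_j\sigma_j$. The coefficients can be chosen to depend linearly on $f$, so they are $O(\eps)$. From \eqref{eqn.BadWords} and \eqref{eqn.Density} we obtain $|\nu(f)-\mu_\theta(f)|\ll\eps\,e(\nu)$. If $\eps$ is small enough then, for every invariant $\nu$,
\[e(\nu)+\nu(f)\ge\mu_\theta(f)+\tfrac12e(\nu).\]
Together with Lemma \ref{lem.ZeroEnergy}, this proves (S1).

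Finally, suppose that $\alpha>2$. Take $\nu=\mu_{\theta'}$, where $\theta'=\theta+\delta<1/2$ is irrational and $\delta>0$. Any $n$ consecutive sites then contain at least $\lfloor n\theta\rfloor$ particles, so $\nu(W)=0$. We also have
\[\nu(\sigma_0\sigma_r)=\max\{0,\theta'-\|r\theta'\|\}.\]
It follows that $v(1)=0$, and that $v(r)\le(r+1)\delta$ for all $r$. If $r\ge2$ is forbidden then $\|r\theta\|>\theta$, because $\theta$ is irrational, and so $v(r)=0$ for all sufficiently small $\delta$. Since $\sum r^{1-\alpha}$ converges, dominated convergence gives $e(\nu)=o(\delta)$ as $\delta\to0$. For $f=-\eps\sigma_1$ we conclude that
\[e(\nu)+\nu(f)-\mu_\theta(f)=o(\delta)-\eps\delta,\]
which is negative for small $\delta$. This proves (S2).

\section{Proof of Theorem \ref{thm.Pos}}\label{sec.Pos}

Throughout this section $\theta$ is badly approximable, $1<\alpha<2$, $\beta\ge1$, and $\sup|f|\le1$. By the ergodic decomposition we may assume that the equilibrium state $\nu$ is ergodic. Comparison with $\mu_\theta$ gives
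\begin{equation}\label{eqn.SmallEnergy}
e(\nu)\le\frac{\log2}{\beta}+2\sup|f|.
\end{equation}
This shows that forbidden pairs are rare at bounded distances. We have to show that they remain rare at arbitrarily large distances.

\subsection{Repeating a block}
For $L\in\N$ define
\begin{align*}
B_L&=\sum_{r\ge1}\min\{r,L\}\,r^{-\alpha}v(r),\\
B'_L&=\sum_{r=1}^{L-1}(L-r)v(r)\sum_{k\ge1}\left((kL+r)^{-\alpha}+(kL-r)^{-\alpha}\right).
\end{align*}
The first quantity is the mean interaction of a block of length $L$ with everything to its right. The second is the interaction it would have with a row of copies of itself, if these could be placed exactly in phase. Put $\gamma=(2-\alpha)^2/4$.

\begin{lemma}\label{lem.Block}
We have $B_L-B_L'\le O(L^{2-\alpha-\gamma})$.
\end{lemma}
\begin{proof}
We may assume that $L$ is large. Let $M=\lfloor L^{(2-\alpha)/4}\rfloor$, so that $M^2\le L$. Divide $[0,L)$ into $M$ equal intervals and $\T$ into $M$ equal arcs. A cell is the set of integers $x$ in one of the intervals for which $x\theta$ lies in one of the arcs. The type of a word of length $L$ is the list of the numbers of particles in each cell. There are at most $(L+1)^{M^2}$ types.

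Put $L'=L+C_0M$. By (D2) we can choose integers
\[n_j\in[jL',jL'+C_0M)\quad\text{with}\quad\|n_j\theta\|\le1/M.\]
For $0\le j<K$, the blocks $[n_j,n_j+L)$ are disjoint subsets of $[0,KL')$. Let $\nu_L$ be the marginal of $\nu$ on $[0,L)$. Draw a word $\sigma$ from $\nu_L$, and then draw $\sigma^{(0)},\ldots,\sigma^{(K-1)}$ independently from $\nu_L$, conditioned to have the same type as $\sigma$. Write $\sigma^{(j)}$ in the $j$th block and leave the other sites empty. Let $P$ be the law of the resulting configuration on $[0,KL')$.

Conditioning on the type, and using $\mathrm{Ent}(\nu_L)\ge Lh(\nu)$, we find that
\begin{equation}\label{eqn.Entropy}
\mathrm{Ent}(P)\ge K\left(Lh(\nu)-M^2\log(L+1)\right).
\end{equation}
Each $\sigma^{(j)}$ has law $\nu_L$. Therefore the pair terms inside the blocks, together with all the terms coming from $W$ and $f$, have expectation
\begin{equation}\label{eqn.Inside}
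K\left(L(e(\nu)+\nu(f))-B_L+O(M)\right).
\end{equation}

It remains to bound the interaction of the $i$th block with those to its right. There are permutations $\pi_j$ of $\{0,\ldots,L-1\}$ which preserve every cell and satisfy $\sigma^{(j)}_{\pi_j(x)}=\sigma_x$. The interaction is therefore
\begin{equation}\label{eqn.Cross}
\sum_{k=1}^{K-1-i}\ \sum_{0\le x,y<L}d^{-\alpha}F(d\theta)\sigma_x\sigma_y,\qquad d=n_{i+k}-n_i+\pi_{i+k}(y)-\pi_i(x).
\end{equation}
Put $d_0=kL+y-x$. Since $M^2\le L$, there is a constant $C_1$ such that
\[|d-d_0|\le C_1kL/M\quad\text{and}\quad\|d\theta-(y-x)\theta\|\le4/M.\]
We make three changes to \eqref{eqn.Cross}.

First we discard the terms with $d_0\le2C_1kL/M$. If $k\ge2$ then $d_0\ge kL/2$, so for large $L$ these terms all have $k=1$ and $d\le3C_1L/M$. At most $d$ pairs of sites in two given blocks are at distance $d$. The discarded terms thus contribute $\ll(L/M)^{2-\alpha}$.

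Next, in the remaining terms, we replace $d^{-\alpha}$ by $d_0^{-\alpha}$. Each term changes by $O(kLM^{-1}d_0^{-\alpha-1})$. Treating $k=1$ separately, the total change is
\[\ll\frac LM\sum_{d_0>2C_1L/M}d_0^{-\alpha}+\sum_{k\ge2}\frac{L^2}{M(kL)^{\alpha}}\ll(L/M)^{2-\alpha}.\]

Lastly we replace $F(d\theta)$ by $F(r\theta)$, where $r=y-x$. This has an effect only when $r\theta$ is within $4/M$ of $\pm\theta$. By (D1), there are $O(1)$ such $r$ among any $M$ consecutive integers. The terms with a given value of $r$ have total weight at most
\[(L-|r|)\sum_{k\ge1}(kL+r)^{-\alpha}\ll(L-|r|)^{1-\alpha}.\]
The total change is therefore
\[\ll\sum_{0\le j\le L/M}(1+jM)^{1-\alpha}\ll1+\frac{L^{2-\alpha}}M\ll(L/M)^{2-\alpha}.\]

All terms are non-negative, so we may now restore the missing triples $(k,x,y)$. This shows that \eqref{eqn.Cross} is at most
\[\sum_{k\ge1}\ \sum_{0\le x,y<L}\frac{F((y-x)\theta)\sigma_x\sigma_y}{(kL+y-x)^\alpha}+O\left((L/M)^{2-\alpha}\right).\]
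As $F(0)=0$, the expectation of this sum is $B'_L$. Substitute this bound, \eqref{eqn.Entropy}, and \eqref{eqn.Inside} into \eqref{eqn.Var}, divide by $K$, and let $K\to\infty$. Since $\nu$ is an equilibrium state, we obtain
\[L'p\ge Lp+\beta(B_L-B'_L)-M^2\log(L+1)-\beta\,O\left(M+(L/M)^{2-\alpha}\right).\]
We have $|p|\ll\beta$ and $L'-L\ll M$, so
\[B_L-B'_L\le O\left(M^2\log L+(L/M)^{2-\alpha}\right).\]
The lemma follows from our choice of $M$.
\end{proof}

\subsection{Summing over scales}
Lemma \ref{lem.Block} is a linear inequality for $v$, with coefficients of both signs. When it is integrated over all scales, it telescopes.

\begin{lemma}\label{lem.Scales}
If $\alpha\le8/5$ then, for every $L_0\ge1$, the constant $\bar v$ of Lemma \ref{lem.Profile} satisfies
\[\bar v\ll L_0^{\alpha-1}e(\nu)+L_0^{-\gamma}.\]
\end{lemma}
\begin{proof}
Define $\phi(t)=t^{-\alpha}$ for $t\ge1$, and for $0<t<1$ define
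\[\phi(t)=t^{1-\alpha}-(1-t)G(t),\qquad G(t)=\sum_{k\ge1}\left((k+t)^{-\alpha}+(k-t)^{-\alpha}\right).\]
Then $B_N-B'_N=N^{1-\alpha}\sum_r\phi(r/N)v(r)$ for $N\in\N$. For real $L\ge1$ and $N=\lfloor L\rfloor$ we claim that
\[\int_0^\infty\phi(t)V(Lt)\,dt=\sum_{r\ge1}\frac{v(r)}L\int_{r-1}^r\phi(s/L)\,ds=\frac1N\sum_{r\ge1}\phi(r/N)v(r)+O(L^{\alpha-2}).\]
Indeed, on $(0,3)\setminus\{1\}$ we have $|\phi(t)|\ll\tau^{1-\alpha}$ and $|\phi'(t)|\ll\tau^{-\alpha}$, where $\tau=\min\{t,|t-1|\}$. The terms with $r$ within distance $10$ of $0$ or $N$ contribute $O(L^{\alpha-2})$ to each sum. For the other $r\le2N$ we have $|r/N-s/L|\le3/L$, and the mean value theorem gives a total error $O(L^{\alpha-2})$. The terms with $r>2N$ give a total error $O(1/L)$. This proves the claim, and Lemma \ref{lem.Block} now shows that
\begin{equation}\label{eqn.OneScale}
\int_0^\infty\phi(t)V(Lt)\,dt\le O(L^{-\gamma}).
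\end{equation}

The function $\phi$ is integrable and has integral $0$, because
\[\int_0^1(1-t)G(t)\,dt=\int_0^1\!\int_1^\infty(y-x)^{-\alpha}\,dy\,dx=\int_0^\infty\min\{t,1\}\,t^{-\alpha}\,dt.\]
It follows that the function
\[\psi(t)=\frac1t\int_t^\infty\phi(s)\,ds\]
satisfies $|\psi(t)|\ll\min\{t^{1-\alpha},t^{-\alpha}\}$. Put $A(L)=\int_0^\infty\psi(t)V(Lt)\,dt$. For $L_1>L_0$ and $s>0$ we have
\[\int_{L_0}^{L_1}\phi(s/L)\,\frac{dL}{L^2}=\frac{\psi(s/L_1)}{L_1}-\frac{\psi(s/L_0)}{L_0}.\]
Integrating \eqref{eqn.OneScale} with respect to $dL/L$ therefore gives
\[A(L_1)\le A(L_0)+O(L_0^{-\gamma}).\]
The bound on $\psi$ implies that $|A(L_0)|\ll L_0^{\alpha-1}\sum_rr^{-\alpha}v(r)\le L_0^{\alpha-1}e(\nu)$. By \eqref{eqn.WeakLim}, $A(L_1)$ tends to $\kappa\bar v$ as $L_1\to\infty$, where $\kappa=\int_0^\infty\psi$. It only remains to check that $\kappa>0$.

Integration by parts gives
\[\kappa=\int_0^\infty\phi(t)\log t\,dt=\frac1{(\alpha-1)^2}-\frac1{(2-\alpha)^2}+\int_0^1(1-t)G(t)\log(1/t)\,dt.\]
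The Taylor coefficients of $G$ at $0$ are non-negative, and the first two nonzero terms show that $G(t)\ge2\zeta(\alpha)+2t^2$. Hence
\[\kappa\ge\frac1{(\alpha-1)^2}-\frac1{(2-\alpha)^2}+\frac32\zeta(\alpha)+\frac7{72}.\]
The right hand side is decreasing in $\alpha$, and at $\alpha=8/5$ it equals $\frac32(\zeta(8/5)-9/4)$. By convexity,
\[\zeta(8/5)\ge1+\frac{2^{-8/5}}2+\int_2^\infty t^{-8/5}\,dt=1+\frac{23}{12}\cdot2^{-3/5}>2.26.\]
Therefore $\kappa>0$.
\end{proof}

\subsection{Recovering the phase}
We first show that for every $\eps'>0$ there is a $\delta>0$ such that, for measurable $\rho:\T\to[0,1]$,
\begin{equation}\label{eqn.Rigid}
\int\rho\ge\theta-\delta\ \text{ and }\ I(\rho)\le\delta\quad\Longrightarrow\quad\min_{\omega\in\T}\int|\rho-\chi_\omega|\le\eps'.
\end{equation}
If not, there are counterexamples $\rho_n$, with $\delta\to0$, which converge weakly in $L^2$ to some $\rho:\T\to[0,1]$. Convolution with $F$ is a compact operator, so $I(\rho)=0$. The support $S$ of the measure $\rho\,dt$ thus satisfies the hypothesis of Lemma \ref{lem.Diam}. Since $|S|\ge\int\rho\ge\theta>3\theta-1$, it lies in an arc of length $\theta$, and so $\rho=\chi_\omega$ for some $\omega$. But then
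\[\int|\rho_n-\chi_\omega|=\int\chi_\omega(1-\rho_n)+\int(1-\chi_\omega)\rho_n\longrightarrow0,\]
which is a contradiction.

Now fix a small $\eps'$ and the corresponding $\delta$. In Lemma \ref{lem.Scales} choose $L_0$ large, and then choose $\beta_0$ large and $\eps_0$ small. By \eqref{eqn.SmallEnergy} and \eqref{eqn.Density}, this can be done so that $\bar v\le\delta$ and $\nu(\sigma_0)\ge\theta-\delta$, uniformly in $\beta$, $f$, and $\nu$. By Lemma \ref{lem.Profile} and \eqref{eqn.Rigid}, for almost every $\sigma$ there is an $\omega'$ with $\int|\rho_\sigma-\chi_{\omega'}|\le\eps'$.

Since $c(\sigma)=\int\rho_\sigma(t)\exp(2\pi it)\,dt$, we have $|c(\sigma)-c(X^{\omega'})|\le\eps'$. For small $\eps'$ it follows that $\sigma$ has a phase, and that $\|\omega(\sigma)-\omega'\|\ll\eps'$. The set of $x\ge0$ with $\sigma_x\ne X_x^{\omega(\sigma)}$ then has density
\[\int|\rho_\sigma-\chi_{\omega(\sigma)}|\ll\eps'.\]
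As $X_x^{\omega(\sigma)}=X_0^{\omega(T^x\sigma)}$, the ergodic theorem identifies this density with the probability in Theorem \ref{thm.Pos}. Taking $\eps'$ small enough completes the proof of the theorem.

\subsection{Proof of Corollary \ref{cor.Gibbs}}
Let $\nu$ be an equilibrium state. The distribution of $\omega(\sigma)$ under $\nu$ is invariant under rotation by $\theta$, so it is Lebesgue measure. The phase is tail measurable, so it is almost surely constant under almost every extremal component of $\nu$. There must therefore be uncountably many components.

Suppose that an extremal Gibbs state $\lambda$ were invariant under $T^n$, for some $n\ge1$. The average of its $n$ translates would be an invariant Gibbs state, and hence an equilibrium state. By Theorem \ref{thm.Pos} the phase would be defined $\lambda$-almost everywhere, and by extremality it would be constant. Invariance under $T^n$ would then give $n\theta\in\Z$, which is impossible.

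\section{Examples}

\subsection{The Fibonacci lattice gas}
Let $\theta=(3-\sqrt5)/2$, which is badly approximable and less than $4/9$. Here $H$ penalizes the word $000$, and pairs of particles at the distances $1,4,9,12,17,22,25,\ldots$. The Fibonacci ground state is stable exactly when $\alpha\le2$. For $\alpha\le8/5$ and low temperature, $c(\sigma)$ is almost surely nonzero in every equilibrium state, so there is a Bragg peak at $\theta$. This remains true after a small change of the chemical potential, or of any finite set of local couplings.

\subsection{Densities greater than $4/9$}\label{sec.Extra}
We now explain why $W$ needs its second term when $4/9<\theta<1/2$. Let $\theta'=3\theta-1$, so that $1/3<\theta'<\theta$. Sequences in $\X_{\theta'}$ do not contain $000$. If two of their particles are at distance $r$, then $\|3r\theta\|<3\theta-1$. This places $r\theta$ at distance less than $\theta-1/3$ from one of $0,\pm1/3$, so $\|r\theta\|<\theta$. Thus $\X_{\theta'}$ avoids all of the forbidden distances for $\theta$, and without the second term both $\mu_\theta$ and $\mu_{\theta'}$ would have zero energy. By Lemma \ref{lem.ZeroEnergy}, the value $4/9$ is the exact threshold for this behavior.

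\subsection{Remaining cases}
The restriction $\alpha\le8/5$ was used only to show that $\kappa>0$. Since $\kappa\to-\infty$ as $\alpha\to2$, our trial states cannot cover the whole range $\alpha<2$, in which Dyson's ferromagnet is known to order \cite{Dyso}. Bad approximability was used only in Lemma \ref{lem.Block}.

\begin{problem}
Does the conclusion of Theorem \ref{thm.Pos} hold for every irrational $\theta\in(0,1/2)$ and every $\alpha\in(1,2)$?
\end{problem}

\end{document}
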